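# Kullback–Leibler upper confidence bounds for optimal allocation at every horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bounds of Lai and Robbins and of Burnetas and Katehakis give the optimal regret of a fixed bandit problem as the horizon tends to infinity. We prove a version that is uniform in the horizon, the number of arms and the reward distributions on $[0,1]$. The factor $\log T$ is replaced, arm by arm, by the logarithm of an explicit effective horizon. An anytime index policy, `rank-KL-UCB`, attains the resulting formula with leading constant one, up to a remainder of iterated-logarithmic order with universal constants. A nonasymptotic lower bound matches the formula up to a remainder of the same order. The theorem contains asymptotic optimality and a variance-adaptive minimax bound, and gives the exact first-order regret in regimes where the number of arms grows and the gaps shrink. We also treat one-parameter exponential families.

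## 1. Introduction

In the stochastic multi-armed bandit, a player pulls one of $K$ arms at each of $T$ rounds. Arm $a$ pays rewards with unknown distribution $\nu_a$, whose mean falls short of the best mean $\mu^\star$ by $\Delta_a$. Lai and Robbins (1985) and Burnetas and Katehakis (1996) showed that a strategy with subpolynomial regret $R_T$ on every problem satisfies

$$\liminf_{T\to\infty}\frac{R_T}{\log T}\ \ge \sum_{a:\Delta_a>0}\frac{\Delta_a}{\mathcal K_{\inf}(\nu_a,\mu^\star)},\tag{1}$$

where $\mathcal K_{\inf}(\nu,\mu)$ is the smallest Kullback–Leibler divergence from $\nu$ to a distribution of the model with mean at least $\mu$.

Cappé, Garivier, Maillard, Munos and Stoltz (2013) matched (1) with a finite-time analysis of `KL-UCB`, for exponential families and for finitely supported rewards. General bounded rewards were treated by Honda and Takemura (2015) and by Garivier, Hadiji, Ménard and Stoltz (2022). The latter, like Ménard and Garivier (2017) in the parametric case, also obtain the minimax rate $\sqrt{KT}$. Recent work studies which other models admit a strategy attaining (1); see Panda and Agrawal (2026) and arXiv:2612.15875.

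Statement (1) freezes the problem while $T$ grows, and it can be far from the truth at a given horizon. In the ten-arm experiment of Cappé et al., the simulated regret of the best algorithms lies below it. Finite-time bounds with the sharp constant have remainders that blow up as the gaps shrink. For instance, the refined bound of Garivier et al. (2022, Theorem 2) requires $T\ge K(9/\Delta_a)^{12}$.

Two lines of work go further. Lai (1987) obtained sharp asymptotics for shrinking gaps, with a fixed number of arms in an exponential family. Lattimore (2015, 2016, 2018), whose work is the closest to ours, tuned the confidence level of an arm using the numbers of pulls of the other arms. For Gaussian rewards he proved nearly matching finite-time upper and lower bounds. These lose a multiplicative constant, and the sharp constant is recovered only in the limit (1).

We show that, for all $K$, all $T$ and all distributions on $[0,1]$, the optimal regret is

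$$\sum_{a:\Delta_a>0}\frac{\Delta_a}{\mathcal K_{\inf}(\nu_a,\mu^\star)}\,\log_+\frac{T\Delta_a}{H}\ \pm\ O\bigl(H\log(2+\bar L)\bigr).\tag{2}$$

Here $H$ is an explicit complexity with no logarithmic factor, $\bar L\le\log T$ is a weighted average of the logarithms in the sum, and the constant in $O(\cdot)$ is universal.

"Optimal" has the same meaning as in (1). One strategy achieves (2) on every problem. A strategy that does substantially better on some problem is worse by a large factor on a problem differing from it in one arm. To our knowledge, no such uniform result with leading constant one was known, even for Bernoulli rewards.

The strategy is empirical `KL-UCB` with exploration level about $\log(t/(N_ar_a))$. The integer $r_a$ counts the arms that have been pulled at least as often as $a$ and do not look much worse. This choice interpolates between $\log(T/N_a)$, due to Lai (1987), and $\log(T/(KN_a))$, due to Audibert and Bubeck (2009). The principle of consulting the other arms is Lattimore's. We also rely on a recent deviation inequality of Ming, Ramdas, Shen, Wang and Waudby-Smith (2026).

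**Outline.** Section 2 defines the terms of (2). Section 3 presents the algorithm and derives its regret bound from two facts. Section 4 states the lower bound, Section 5 gives consequences, and Section 6 covers exponential families. The remaining proofs are in the appendices.

## 2. Setup and notation

### 2.1. Regret and empirical distributions

A problem $\underline\nu$ consists of $K\ge2$ distributions $\nu_a$ on $[0,1]$, with means $\mu_a$ and variances $\sigma_a^2$. We label the arms so that $\mu_1=\mu^\star$, and assume that some gap $\Delta_a=\mu^\star-\mu_a$ is positive. If $N_a(t)$ is the number of pulls of $a$ in the first $t$ rounds, the regret is

$$R_T=\sum_a\Delta_a\,\mathbb E[N_a(T)].$$

The $n$th pull of $a$ returns $X_{a,n}\sim\nu_a$, and all these variables are independent. The first $n$ rewards of $a$ have empirical distribution $\hat\nu_{a,n}$ and mean $\hat\mu_{a,n}$. When $n=N_a(t)$ we write $\hat\nu_a(t)$ and $\hat\mu_a(t)$. The letter $C$ denotes a numerical constant that may change from line to line.

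Empirical means are reverse martingales, so the inequalities of Bernstein and Chebyshev hold in maximal form. For either sign,

$$\mathbb P\Bigl\{\sup_{n\ge m}\pm(\hat\mu_{a,n}-\mu_a)\ge\delta\Bigr\}\le\min\Bigl\{\exp\Bigl(-\frac{m\delta^2}{2(\sigma_a^2+\delta)}\Bigr),\ \frac{\sigma_a^2}{m\delta^2}\Bigr\}.\tag{3}$$

### 2.2. The divergence $\mathcal K_{\inf}$

The model is the set of all distributions on $[0,1]$. We use the following results of Honda and Takemura (2010, 2015); see also Garivier et al. (2022). For $\mu<1$,

$$\mathcal K_{\inf}(\nu,\mu)=\max_{0\le\theta\le1/(1-\mu)}\int\log\bigl(1+\theta(\mu-y)\bigr)\,d\nu(y).\tag{4}$$

This function is convex in $\nu$, and continuous and nondecreasing in $\mu$. It tends to infinity as $\mu\to1$ unless $\nu$ is the point mass at $1$.

If $\nu$ has mean below $\mu$, the maximizer $\theta$ is positive. The infimum defining $\mathcal K_{\inf}$ is then attained at a distribution $\nu'$, the *projection* of $\nu$ at level $\mu$. It has mean $\mu$ and satisfies $d\nu=(1+\theta(\mu-y))\,d\nu'$.

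**Lemma 1.** *Let $\nu$ have mean $\mu-x$ and variance $\sigma^2$, with $x>0$ and $\mu<1$. Put $\mathcal K=\mathcal K_{\inf}(\nu,\mu)$, $z=2\mathcal K/x$ and $\mathsf h^2=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$. Then:*

*(a) $\mathcal K\ge\mathsf h^2\ge x^2/(4(\sigma^2+x))$;*

*(b) $\log(1+\theta)\le z$ and $\operatorname{Var}(\nu')\le4(\sigma^2+x)$;*

*(c) $\mathcal K-\mathcal K_{\inf}(\nu,\mu-\eta)\le\eta\,ze^{z}$ for $0\le\eta\le\mu$.*

None of these bounds involves $1/(1-\mu)$. We write $\mathcal K_a=\mathcal K_{\inf}(\nu_a,\mu^\star)$ and $c_a=\Delta_a/\mathcal K_a$, with $c_a=0$ if $\mu^\star=1$.

### 2.3. The effective horizon of an arm

For $\delta>0$ let

$$w(\delta)=1+\max_b\frac{\sigma_b^2}{\Delta_b\vee\delta},\qquad W(\delta)=\sum_{b=1}^Kw(\Delta_b\vee\delta).$$

Roughly, $w(\delta)$ is the regret paid to detect one gap of size $\delta$ with constant confidence, and $W(\delta)$ is the price of comparing all arms at precision $\delta$. Both functions are nonincreasing, while $\delta w(\delta)$ and $\delta W(\delta)$ are nondecreasing. Lemma 1(a) gives $c_a\le4w(\Delta_a)$.

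Define

$$H=\max_{a:\Delta_a>0}\min\{T\Delta_a,\,W(\Delta_a)\},\qquad\mathcal A=\{a:T\Delta_a>H\},\qquad L_a=\log\frac{T\Delta_a}{H},$$

$$\Lambda=\sum_{a\in\mathcal A}c_aL_a,\qquad\bar L=\frac1H\sum_{a\in\mathcal A}w(\Delta_a)L_a,\qquad B=H(1+\bar L).$$

Thus $\Lambda$ is the main term of (2). The ratio $T\Delta_a/H$ is the effective horizon of $a$. An error worth $T\Delta_a$ is harmless if its probability is at most $H/(T\Delta_a)$, because it then costs no more than comparing the arms.

Every $a\in\mathcal A$ satisfies $W(\Delta_a)\le H$. Applying this to the smallest gap in $\mathcal A$ gives $\sum_{a\in\mathcal A}w(\Delta_a)\le H$. Jensen's inequality then yields

$$\sum_{a\in\mathcal A}w(\Delta_a)\log(2+L_a)\le H\log(2+\bar L).\tag{5}$$

Since $H+H\log(h/H)\le h$, we also have

$$B\le h+\sum_{a\in\mathcal A}w(\Delta_a)\log_+\frac{T\Delta_a}{h}\qquad\text{for all }h\ge H.\tag{6}$$

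## 3. The `rank-KL-UCB` algorithm

Let $f(x)=\log(ex)+5\log\log(ex)$ for $x\ge1$.

> **Algorithm 1 (`rank-KL-UCB`).** Start with one pull of every arm. After each round $t\ge K$, define for $\mu\ge\hat\mu_a(t)$ the rank
> $$r_a(t,\mu)=\#\bigl\{b:\ N_b(t)\ge N_a(t)\ \text{ and }\ \mu-\hat\mu_b(t)\le5(\mu-\hat\mu_a(t))\bigr\},$$
> and let $U_a(t)$ be the supremum of the $\mu\in[\hat\mu_a(t),1]$ such that
> $$N_a(t)\,\mathcal K_{\inf}(\hat\nu_a(t),\mu)\le f\Bigl(\frac{t}{N_a(t)\,r_a(t,\mu)}\Bigr).\tag{7}$$
> At round $t+1$, pull an arm with the largest $U_a(t)$.

We have $1\le r_a\le t/N_a(t)$, and $r_a$ is nondecreasing in $\mu$. Hence (7) holds below $U_a(t)$ and fails above it, so the index can be computed by bisection. The algorithm has no tuning parameter and does not use $T$.

**Theorem 1.** *For all $K\ge2$, all $T\ge1$ and all problems with rewards in $[0,1]$, Algorithm 1 satisfies*

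$$R_T\le\Lambda+CH\log(2+\bar L).$$

*In particular, $R_T\le CB$.*

### 3.1. General analysis of performance

Suppose first that $\mu^\star=1$. Then $U_1\equiv1$, and a suboptimal arm is abandoned after its first reward below $1$. It is pulled at most $1/\Delta_a$ times on average, so $R_T\le H+|\mathcal A|\le2H$. From now on, $\mu^\star<1$.

Let $\Theta(\eta)$ be the last round $t$ at which $U_1(t)\le\mu^\star-\eta$, with $\Theta(\eta)=0$ if there is none. The following two statements are established in Appendix A.

**Fact to be proven 1.** *For all $\eta\in(0,1]$,*

$$\sum_{i\ge0:\ 2^i\eta\le1}2^i\eta\;\mathbb E[\Theta(2^i\eta)]\le CW(\eta).$$

**Fact to be proven 2.** *For every suboptimal arm $a$ and all $\lambda\ge0$,*

$$\mathbb E\,\#\{n\ge1:\ n\,\mathcal K_{\inf}(\hat\nu_{a,n},\mu^\star)\le\lambda\}\le\frac{\lambda}{\mathcal K_a}+C\,\frac{w(\Delta_a)}{\Delta_a}.$$

**Grouping the arms.** The arms outside $\mathcal A$ cost at most $H$ in total. Split $\mathcal A$ into the groups

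$$G_j=\{a:\delta_j<\Delta_a\le2\delta_j\},\qquad\delta_j=2^jH/T,\quad j\ge0.$$

Fix a nonempty group and write $\delta=\delta_j$, $\omega=w(\delta)$ and $m_j=\omega/\delta\ge1$. For $a\in G_j$,

$$\omega\le2w(\Delta_a),\qquad\sigma_a^2+\delta\le2\delta\omega,\qquad W(\delta)\le2H,\qquad j\log2<L_a.$$

Call the pair $(a,n)$ *typical* if

$$\sup_{n'\ge n}|\hat\mu_{a,n'}-\mu_a|\le\frac\delta4\qquad\text{and}\qquad\frac1n\sum_{k\le n}(X_{a,k}-\mu_a)^2\le3\delta\omega.$$

The variables $(X_{a,k}-\mu_a)^2$ lie in $[0,1]$ and have variance at most $\sigma_a^2$. Applying (3) to the rewards and to these variables shows that $(a,n)$ is atypical with probability at most $3e^{-n/(64m_j)}$.

If $(a,n)$ is typical and $\mu\in[\mu^\star-\delta/4,\mu^\star]$, then

$$\frac\delta2\le\mu-\hat\mu_{a,n'}\le\frac{9\delta}4\quad\text{for all }n'\ge n,\qquad\mathcal K_{\inf}(\hat\nu_{a,n},\mu)\ge\frac1{100\,m_j}.\tag{8}$$

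The second inequality follows from Lemma 1(a).

For each $n$, list the arms $a\in G_j$ for which $(a,n)$ is typical and which receive an $(n+1)$th pull, in the order of these pulls. Suppose that $a$ is in position $i$ and that its pull occurs at round $t+1$. By (8), the first $i$ arms of the list are all counted in its rank, so

$$r_a(t,\mu)\ge i\qquad\text{for }\mu\in[\mu^\star-\delta/4,\mu^\star].\tag{9}$$

**Five types of pulls.** Consider a pull of $a\in G_j$ at round $t+1$, and put $n=N_a(t)$ and $u=n/m_j$. Let $D$ be a large numerical constant. We give the pull the first type that applies.

1. $u\le D\log(2+j)$. These pulls, which include the initial one, cost at most $C\omega\log(2+j)$ per arm.
2. $(a,n)$ is atypical. These pulls cost at most $C\omega$ per arm in expectation.
3. $t\le\Theta(\delta/4)$. These pulls cost at most $2\delta\,\Theta(\delta/4)$ for the whole group. If $j_0$ is the first nonempty group, Fact 1 bounds the expected total over all groups by $CW(\delta_{j_0}/4)\le CH$.
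4. The position of $a$ in the list is at most $\rho_n=H/(\omega(1+j)^2u^2)$. These pulls cost at most $2\delta\sum_{n>m_j}\rho_n\le4H/(1+j)^2$ for the group, hence at most $CH$ over all groups.
5. None of the above.

**Pulls of the fifth type.** Put $s=\log(t\delta/H)$, so that $s\le j\log2$. By (9), for $\mu\in[\mu^\star-\delta/4,\mu^\star]$ the right side of (7) is at most

$$\phi=f\Bigl(\frac t{n\rho_n}\Bigr)=f\bigl(e^s(1+j)^2u\bigr).$$

Since $f(x)\le6\log(ex)$ and $u>D\log(2+j)$, we have $\phi\le6s+u/200$ when $D$ is large enough.

The pull is not of type 3, so $U_a(t)\ge U_1(t)>\mu^\star-\delta/4$. Thus (7) holds at $\mu^\star-\delta/4$, and (8) gives $u/100\le\phi$. Together, these inequalities imply

$$s\ge\frac u{1200},\qquad\phi\le12s,\qquad u\le1200j,\qquad\phi\le j\log2+C\log(2+j).\tag{10}$$

It remains to raise the level from $\mu^\star-\delta/4$ to $\mu^\star$. Let $k_j=\lfloor D\log(2+j)/1200\rfloor$ and

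$$F_j=\bigcup_{k\ge k_j}\bigl\{\Theta(\delta e^{-k/4})\ge e^kH/\delta\bigr\}.$$

Fact 1 and $W(\delta e^{-k/4})\le2He^{k/4}$ give $\mathbb E[\Theta(\delta e^{-k/4})]\le Ce^{k/2}H/\delta$. By Markov's inequality, for $D\ge2400$,

$$\mathbb P(F_j)\le C\sum_{k\ge k_j}e^{-k/2}\le\frac C{2+j}.$$

By (10), each arm has at most $1200jm_j$ pulls of type 5. Their expected cost on $F_j$ is therefore at most $C\omega$ per arm.

Now suppose that $F_j$ does not occur. Take $k=\lfloor s\rfloor\ge k_j$ and $\eta=\delta e^{-k/4}$; for large $D$ we have $\eta\le\delta/4$. Then $t\ge e^kH/\delta>\Theta(\eta)$, so $U_a(t)>\mu^\star-\eta$ and

$$n\,\mathcal K_{\inf}(\hat\nu_{a,n},\mu^\star-\eta)\le\phi.$$

We claim that

$$n\,\mathcal K_{\inf}(\hat\nu_{a,n},\mu^\star)\le\phi+1.\tag{11}$$

Otherwise, by continuity, $n\,\mathcal K_{\inf}(\hat\nu_{a,n},\mu)=\phi+1$ for some $\mu\in(\mu^\star-\eta,\mu^\star)$. Apply Lemma 1(c) at this level. By (8), $z\le4(\phi+1)/(n\delta)\le4(\phi+1)/u$, and so

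$$1\le n\eta\,ze^z\le4(12s+1)\exp\Bigl(-\frac{s-1}4+\frac{4(12s+1)}u\Bigr).$$

Since $u\ge D\log2$ and $s\ge(D\log2)/1200$, the right side is less than $1$ for large $D$. This proves (11). All the conditions imposed on $D$ are numerical.

By (10), (11) and Fact 2, the pulls of $a$ of type 5 outside $F_j$ have expected cost at most $c_aL_a+Cw(\Delta_a)\log(2+j)$. Adding the five types gives

$$R_T\le CH+\sum_{a\in\mathcal A}\bigl(c_aL_a+Cw(\Delta_a)\log(2+L_a)\bigr).$$

The first claim of Theorem 1 follows from (5). The second follows from $\Lambda\le4H\bar L$. ∎

## 4. A matching lower bound

No lower bound can hold for all strategies, since a strategy may guess the best arm. In (1), guessing is excluded by requiring subpolynomial regret. We require instead that the strategy be within a factor $M$ of the crude bound $B$ on nearby problems.

A *neighbor* of $\underline\nu$ is a problem obtained by changing the distribution of at most one arm.

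**Theorem 2.** *Let $T\ge1$ and $M\ge1$. Consider any strategy, possibly depending on $T$ and $\underline\nu$, such that $R_T(\underline\nu')\le M\,B(\underline\nu')$ for every neighbor $\underline\nu'$ of $\underline\nu$. Then*

$$R_T(\underline\nu)\ge\Lambda-CH\log\bigl(M(2+\bar L)\bigr).$$

*If $\underline\nu$ has Bernoulli arms, the hypothesis is needed only for Bernoulli neighbors.*

The proof is in Appendix B. By Theorem 1, `rank-KL-UCB` meets the hypothesis with a numerical $M$. So its regret equals (2) on every problem, and any strategy that is everywhere at least as good as it also has regret (2).

Conversely, a strategy with regret at most $(1-\varepsilon)\Lambda$ on $\underline\nu$ must exceed $B$ on some neighbor by a factor of at least $e^{\varepsilon\Lambda/(CH)}/(2+\bar L)$, whenever this number is larger than one.

## 5. Consequences for bounded rewards

**Corollary 1 (fixed problem).** *For every problem, `rank-KL-UCB` satisfies $R_T\le\sum_{a:\Delta_a>0}c_a\log T+O(\log\log T)$.*

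Indeed, for large $T$, the quantity $H$ is the value of $W$ at the smallest positive gap.

**Corollary 2 (worst case).** *Let $v=\mu^\star(1-\mu^\star)$. For $T\ge K$, `rank-KL-UCB` satisfies*

$$R_T\le C\bigl(\sqrt{vKT}+K\log(eT/K)\bigr).$$

*Proof.* Since $\sigma_b^2\le v+\Delta_b$, we have $w(\delta)\le2+v/\delta$. Hence $H\le h:=2K+\sqrt{vKT}$. Apply (6), using $\log_+(T\Delta_a/h)\le T\Delta_a/h$ for the terms $v/\Delta_a$ and $\log_+(T\Delta_a/h)\le\log(T/K)$ for the others. ∎

This bound is at most $C\sqrt{KT}$. It removes the factor $\sqrt{\log K}$ from the variance-adaptive bound of Qin, Jun and Zhang (2023).

**Corollary 3 (uniform optimality).** *Fix $\gamma>0$ and $\kappa\ge1$. Consider any sequence of problems and horizons such that $\bar L\to\infty$, $\mu^\star\le1-\gamma$, and*

$$\sigma_b^2\le\kappa(\sigma_a^2+|\mu_a-\mu_b|)\quad\text{for all }a,b.$$

*Then `rank-KL-UCB` has $R_T/\Lambda\to1$. Strategies meeting the hypothesis of Theorem 2 with $\log M=o(\bar L)$ have $\liminf R_T/\Lambda\ge1$.*

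Bernoulli arms always satisfy the variance condition with $\kappa=1$.

*Proof.* Mixing $\nu_a$ with the point mass at $1$ gives $\mathcal K_a\le\Delta_a/\gamma$. If $\Delta_a\le\sigma_a^2/2$, the density $1+\Delta_a(y-\mu_a)/\sigma_a^2$ with respect to $\nu_a$ gives $\mathcal K_a\le\Delta_a^2/\sigma_a^2$. In all cases,

$$c_a\ge\frac\gamma3\Bigl(1+\frac{\sigma_a^2}{\Delta_a}\Bigr)\ge\frac{\gamma}{6\kappa}\,w(\Delta_a).$$

Thus $\Lambda\ge\gamma H\bar L/(6\kappa)$, and the remainders in Theorems 1 and 2 are $o(\Lambda)$. ∎

**Example 1 (many arms and small gaps).** Take one Bernoulli arm of mean $1/2$ and $K-1$ Bernoulli arms of mean $1/2-\Delta$. Whenever $T\Delta^2/K\to\infty$, the optimal regret is equivalent to $(K-1)\,c_2\log(T\Delta^2/K)$. For $K=T^\alpha$ and $\Delta=T^{-\beta}$ with $\alpha+2\beta<1$, this is $1-\alpha-2\beta$ times the value suggested by (1).

**Example 2 (the ten-arm scenario of Cappé et al.).** The best mean is $0.1$, and there are three arms at each of $0.05$, $0.02$ and $0.01$. For $T=20{,}000$ we find $H\approx23.6$. The $L_a$ lie between $3.7$ and $4.4$, whereas $\log T\approx9.9$. Hence $\Lambda\approx70$, against $173$ for (1). Our remainder is not negligible at this size, so these figures only illustrate the correction.

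**The variances of the other arms cannot be ignored.** One might hope to replace $w(\Delta_a)$ by $1+c_a$. For two arms, this would give

$$R_T\le c\log_+\frac{T\Delta}{1+c}+C(1+c)\log\log T,$$

where $c$ and $\Delta$ refer to the suboptimal arm. No strategy achieves this on all problems.

To see why, take a constant arm at $1/2$ and a Bernoulli arm of mean $1/2-\Delta$, with $\Delta=T^{-1/4}$. The proposed bound is $(1/2+o(1))\,c\log T$. If the Bernoulli mean is raised to $1/2+\Delta/10$, the proposed bound becomes $O(\log T)$. Inequality (14) below then forces a regret of at least $(0.75/1.21-o(1))\,c\log T$ on the first problem, a contradiction.

## 6. Rewards in a one-parameter exponential family

Consider a regular canonical exponential family, and let $d(\mu,\mu')$ be its divergence in the mean parametrization, extended by continuity to the boundary. In Algorithm 1, replace the left side of (7) by $N_a(t)\,d(\hat\mu_a(t),\mu)$ and let $\mu\ge\hat\mu_a(t)$ range over the closure of the set of means.

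Let $J$ and $J^+$ be compact intervals of means, with $J$ in the interior of $J^+$. Rescale the rewards so that $J^+$ has length at most one. In Section 2.3, take $w(\delta)=1/\delta$ and $\mathcal K_a=d(\mu_a,\mu^\star)$.

**Theorem 3.** *Theorems 1 and 2 hold for all problems in the family with means in $J$, with $C$ depending only on the family, $J$ and $J^+$. Only neighbors in the family with means in $J^+$ are needed. In particular, the conclusions of Corollary 3 hold whenever $\bar L\to\infty$.*

This covers the parametric setting of Cappé et al., and Gaussian rewards with means in a bounded interval.

## 7. Conclusion

The formula of Lai and Robbins remains valid at finite horizons once $\log T$ is replaced by $\log_+(T\Delta_a/H)$, and adjusting the exploration level of `KL-UCB` by a rank suffices to attain it.

The result has limits. Formula (2) determines the regret to first order only when $\Lambda$ dominates the remainder. This excludes problems with bounded $\bar L$, such as those at the minimax scale or those in which almost all arms are optimal. It can also fail when the variances are very unequal or $\mu^\star$ is very close to $1$. In these cases Theorem 1 is still an upper bound, but Theorem 2 may be vacuous. The numerical constants are large, and we have not tested the algorithm experimentally.

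## Appendix A. Proofs of Lemma 1 and of the two facts

### A.1. Proof of Lemma 1

(a) The inequality $\mathrm{KL}\ge\mathsf h^2$ is classical. Integrate $y-(\mu-x)$ against

$$d\nu'-d\nu=(\sqrt{d\nu'}-\sqrt{d\nu})^2+2\sqrt{d\nu}\,(\sqrt{d\nu'}-\sqrt{d\nu}).$$

The Cauchy–Schwarz inequality gives $x\le\mathsf h^2+2\sigma\mathsf h$. Hence $\mathsf h\ge\sqrt{\sigma^2+x}-\sigma\ge x/(2\sqrt{\sigma^2+x})$.

(b) Put $\zeta=\mu-y$ and $\chi(v)=(1+v)\log(1+v)-v$. From $d\nu=(1+\theta\zeta)\,d\nu'$ and $\int\zeta\,d\nu'=0$ we get

$$x=\theta\operatorname{Var}(\nu'),\qquad\mathcal K=\int\chi(\theta\zeta)\,d\nu'.$$

The function $\chi(v)/v^2$ decreases on $[-1,\infty)$ from the value $1$, and $-1\le\theta\zeta\le\theta$. Therefore

$$x\,\frac{\chi(\theta)}\theta\le\mathcal K\le\theta x=\frac{x^2}{\operatorname{Var}(\nu')}.$$

By concavity, $\chi(\theta)=\int_0^\theta\log(1+v)\,dv\ge\frac\theta2\log(1+\theta)$, which gives the first claim. The second follows from (a).

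(c) If $Q$ has mean at least $\mu-\eta$, the variational formula for the divergence gives

$$\mathrm{KL}(\nu,Q)\ge\int\log(1+\theta\zeta)\,d\nu-\log\int(1+\theta\zeta)\,dQ\ge\mathcal K-\theta\eta.$$

By (b), $\theta\le e^z-1\le ze^z$. ∎

### A.2. A deviation bound

Ming et al. (2026) prove that independent nonnegative variables $E_i$ with means at most one satisfy

$$\mathbb P\Bigl\{\sup_{\lambda\in[0,1]}\prod_{i\le n}(1-\lambda+\lambda E_i)\ge y\Bigr\}\le\frac1y\qquad\text{for all }y>0.$$

Write $\hat{\mathcal K}_n=\mathcal K_{\inf}(\hat\nu_{1,n},\mu^\star)$. Taking $E_i=(1-X_{1,i})/(1-\mu^\star)$ and using (4) gives, as they observe, $\mathbb P\{n\hat{\mathcal K}_n\ge u\}\le e^{-u}$.

We need a maximal version, for which we use reverse submartingales in the manner of Manole and Ramdas (2023).

**Proposition 1.** *Let $Z_m=\max_{m\le n<2m}n\hat{\mathcal K}_n$. For all $m\ge1$ and $u\ge1$, $\mathbb P\{Z_m\ge u\}\le Cue^{-u}$.*

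*Proof.* The measure $\hat\nu_{1,n+1}$ is the average of its leave-one-out versions. By convexity, $(\hat{\mathcal K}_n)$ is a reverse submartingale, and so is $(m'\hat{\mathcal K}_n-v+1)_+$. For $v\ge1$, Doob's inequality gives

$$\mathbb P\Bigl\{\sup_{n\ge m'}m'\hat{\mathcal K}_n\ge v\Bigr\}\le\mathbb E\bigl[(m'\hat{\mathcal K}_{m'}-v+1)_+\bigr]\le e^{1-v}.$$

We may assume $u\ge2$. Cut $[m,2m)$ into $\lceil u\rceil$ equal intervals. If $n$ lies in an interval whose first integer is $m'$, then $n\le m'(1+1/u)$. So $n\hat{\mathcal K}_n\ge u$ implies $m'\hat{\mathcal K}_n\ge u-1$. A union bound gives $\mathbb P\{Z_m\ge u\}\le\lceil u\rceil e^{2-u}$. ∎

### A.3. Proof of Fact 1

Let $m$ range over $1,2,4,\dots$, and put

$$x_m=\sup_{n\ge m}(\mu^\star-\hat\mu_{1,n}),\qquad p_m(\delta)=\mathbb P\{x_m\ge\delta\},\qquad g(z)=e^zz^{-5}\,\mathbb I\{z>1\}.$$

If $x\ge1$ and $f(x)<z$, then $x\le Cg(z)$. To see this, put $y=\log(ex)$, so that $e^yy^5<e^z$ and $z>1$, and treat the cases $y\le z/6$ and $y>z/6$ separately.

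Suppose that $U_1(t)\le\mu^\star-\eta$ and $m\le N_1(t)<2m$. Then $x_m\ge\eta$, and (7) fails for arm 1 at $\mu^\star$. Hence $t\le Cm\,r_1(t,\mu^\star)\,g(Z_m)$. Bounding the rank, we obtain

$$\Theta(\eta)\le C\sum_m m\,g(Z_m)\,\mathbb I\{x_m\ge\eta\}\Bigl(1+\sum_{b\ge2}\mathbb I\Bigl\{\sup_{n\ge m}\hat\mu_{b,n}\ge\mu^\star-5x_m\Bigr\}\Bigr).\tag{12}$$

By Proposition 1, any event $\mathcal E$ of probability $p$ satisfies

$$\mathbb E[g(Z_m)\mathbb I_{\mathcal E}]\le C\sum_{k\ge1}\frac{e^k}{k^5}\min\{p,ke^{-k}\}\le\frac{C}{(1+\log(1/p))^3},$$

as one sees by splitting the sum at $k=1+\log(1/p)$. This leads us to consider

$$S(\delta)=\sum_m\frac m{(1+\log(1/p_m(\delta)))^3}.$$

If $\sigma_1=0$, then $S=0$. Otherwise we use (3) in two cases.

- If $\delta\le\sigma_1^2$, then $\log(1/p_m)\ge m\delta^2/(4\sigma_1^2)$. So $\delta S(\delta)\le C\sigma_1^2/\delta$.
- If $\ell=\log(\delta/\sigma_1^2)>0$, put $v=m\delta$. Then $\log(1/p_m)\ge\max\{v/4,\ \ell+\log v\}$. The terms with $v\le e^{-\ell/2}$ contribute at most $2e^{-\ell/2}$ to $\delta S(\delta)$. The others contribute at most $C\sum_vv(1+\ell+v)^{-3}$, the sum being over a dyadic sequence. So $\delta S(\delta)\le C(1+\ell)^{-2}$.

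Summing over dyadic scales,

$$\sum_{i\ge0}2^i\delta\,S(2^i\delta)\le C(1+\sigma_1^2/\delta)\le Cw(\delta).\tag{13}$$

We return to (12). For an arm with $\Delta_b\le\eta$, bound its indicator by one. Its expected contribution, like that of arm 1, is at most $CS(\eta)$.

For an arm with $\Delta_b>\eta$, bound its indicator by

$$\mathbb I\{x_m\ge\Delta_b/10\}+\mathbb I\Bigl\{\sup_{n\ge m}\hat\mu_{b,n}\ge\mu_b+\Delta_b/2\Bigr\}.$$

The first term contributes at most $CS(\Delta_b/10)\le Cw(\Delta_b)/\Delta_b$. The second is independent of arm 1 and, by (3), has expectation at most $e^{-m\Delta_b/(8w(\Delta_b))}$. It also contributes at most $Cw(\Delta_b)/\Delta_b$. Therefore

$$\mathbb E[\Theta(\eta)]\le C\sum_{b:\Delta_b\le\eta}S(\eta)+C\sum_{b:\Delta_b>\eta}\frac{w(\Delta_b)}{\Delta_b}.$$

Apply this at $2^i\eta$, multiply by $2^i\eta$ and sum over $i$. For each arm $b$, the scales below $\Delta_b$ form a geometric series, and the other scales are bounded by (13). Arm $b$ contributes at most $Cw(\Delta_b\vee\eta)$ in total. ∎

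### A.4. Proof of Fact 2

Let $\theta$ be the maximizer in (4) for $(\nu_a,\mu^\star)$. Put $\xi_k=\log(1+\theta(\mu^\star-X_{a,k}))$ and $\Sigma_n=\xi_1+\dots+\xi_n$. By (4), $\Sigma_n\le n\,\mathcal K_{\inf}(\hat\nu_{a,n},\mu^\star)$. It thus suffices to count the $n$ with $\Sigma_n\le\lambda$.

We have $\mathbb E[\xi_1]=\mathcal K_a$, and $\xi_1\le2\mathcal K_a/\Delta_a$ by Lemma 1(b). By Wald's identity, the first time $\tau$ at which $\Sigma_n>\lambda$ satisfies $\mathbb E[\tau]\le\lambda/\mathcal K_a+2/\Delta_a$.

Moreover, $\mathbb E[e^{-\xi_1/2}]=1-\mathsf h^2/2$. The expected number of $n>\tau$ with $\Sigma_n\le\lambda$ is therefore at most

$$\sum_{n\ge1}\mathbb P\{\Sigma_n\le0\}\le\sum_{n\ge1}(1-\mathsf h^2/2)^n\le\frac2{\mathsf h^2}\le\frac{8w(\Delta_a)}{\Delta_a},$$

where the last step uses Lemma 1(a). ∎

## Appendix B. Proof of Theorem 2

We use the change-of-measure inequality in the form given by Garivier, Ménard and Stoltz (2019). If $\underline\nu'$ differs from $\underline\nu$ only at arm $a$, then for every event $\mathcal E$ determined by the first $T$ rounds,

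$$\mathbb E_{\underline\nu}[N_a(T)]\,\mathrm{KL}(\nu_a,\nu_a')\ge\mathbb P_{\underline\nu}(\mathcal E)\log\frac1{\mathbb P_{\underline\nu'}(\mathcal E)}-\log2.\tag{14}$$

We may assume $\mu^\star<1$, since otherwise $\Lambda=0$. By (5), it suffices to prove that each $a\in\mathcal A$ satisfies

$$\Delta_a\mathbb E[N_a(T)]\ge c_aL_a-Cw(\Delta_a)\bigl(\log(M(2+\bar L))+\log(2+L_a)\bigr).\tag{15}$$

Write $\Delta$, $L$ and $\mathcal K$ for $\Delta_a$, $L_a$ and $\mathcal K_a$. If $L<2\log(2M(1+\bar L))$, the right side of (15) is nonpositive for large $C$. So assume the opposite inequality, which implies $L>1$.

**The alternative.** Put $q=4Le^{4\mathcal K/\Delta}$ and $\eta=\Delta/q$. Choose $\mu'\in(\mu^\star,1)$ with $\mathcal K_{\inf}(\nu_a,\mu')=\mathcal K(1+1/L)$. At this level $z\le4\mathcal K/\Delta$, so Lemma 1(c) gives

$$\frac{\mathcal K}L\le(\mu'-\mu^\star)\,\frac{4\mathcal K}\Delta\,e^{4\mathcal K/\Delta}.$$

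That is, $\mu^\star+\eta\le\mu'$.

Let $\nu_a'$ be the projection of $\nu_a$ at level $\mu^\star+\eta$. It is Bernoulli if $\nu_a$ is. By monotonicity and Lemma 1(b),

$$\mathrm{KL}(\nu_a,\nu_a')\le\mathcal K(1+1/L),\qquad\operatorname{Var}(\nu_a')\le8(\sigma_a^2+\Delta).$$

**Its complexity.** Let primes refer to the problem in which $\nu_a'$ replaces $\nu_a$. Its gaps are $\Delta_a'=0$ and $\Delta_b'=\Delta_b+\eta$ for $b\ne a$. For all $b$,

$$(\Delta_b\vee\Delta)/q\le\Delta_b'\vee\eta\le2(\Delta_b\vee\Delta).$$

With the variance bound, this gives $w'(\Delta_b'\vee\eta)\le9q\,w(\Delta_b\vee\Delta)$. Hence

$$H'\le W'(\eta)\le9qW(\Delta)\le9qH.$$

Applying (6) to the new problem with $h=9qH$,

$$B'\le9qH+9q\sum_bw(\Delta_b\vee\Delta)\log\frac{T(\Delta_b\vee\Delta)}H\le9qH(1+\bar L+L).$$

**The test.** Let $\mathcal E=\{N_a(T)\le T/2\}$. The hypothesis and Markov's inequality give

$$\mathbb P_{\underline\nu}(\mathcal E^c)\le\frac{2MB}{T\Delta}\le e^{-L/2},\qquad\mathbb P_{\underline\nu'}(\mathcal E)\le\frac{2MB'}{T\eta}\le e^{Q-L},$$

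where $Q=\log(18Mq^2(1+\bar L+L))$. The right side of (14) is thus at least

$$(1-e^{-L/2})(L-Q)_+-\log2\ge L-Q-2.$$

Dividing by $\mathcal K(1+1/L)$ yields $\mathbb E[N_a(T)]\ge(L-Q-3)/\mathcal K$. Finally,

$$c_aQ=8+c_a\log\bigl(288ML^2(1+\bar L+L)\bigr)\quad\text{and}\quad c_a\le4w(\Delta),$$

which proves (15). ∎

## Appendix C. Proof of Theorem 3

Read $\mathcal K_{\inf}(\hat\nu,\mu)$ as $d(\hat\mu,\mu)\,\mathbb I\{\hat\mu<\mu\}$, where $\hat\mu$ is the mean of $\hat\nu$. Constants may now depend on the family, $J$ and $J^+$.

On $J^+$, the variance is bounded above and away from zero. Hence the divergence, the squared Hellinger distance and the second moment of the log-likelihood ratio are all comparable to $(\mu-\mu')^2$. In particular, $c_a\asymp w(\Delta_a)$. Boundedness of the rewards was used at five places, which change as follows.

1. *Fact 1.* For $\delta\le1$, Chernoff's bound replaces the right side of (3) by $e^{-m\delta^2/C}$. This gives $S(\delta)\le C/\delta^2$, hence (13) for the scales at most one. Chernoff's bound also gives $\mathbb P\{n\hat{\mathcal K}_n\ge u\}\le e^{-u}$, and $\hat{\mathcal K}_n$ is convex in the empirical mean. So Proposition 1 and the rest of Section A.3 apply.

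2. *Fact 2.* Take for $\xi_k$ the log-likelihood ratio of $\nu_a$ against $\nu_1$. Lorden's (1970) inequality bounds the expected overshoot by $\mathbb E[\xi_1^2]/\mathbb E[\xi_1]\le C$. So $\mathbb E[\tau]\le\lambda/\mathcal K_a+C/\Delta_a^2$, and the Hellinger bound is unchanged.

3. *Typical pairs.* Keep only the condition on the means. In (8), the statistic is at least $d(\mu-\delta/2,\mu)\ge1/(Cm_j)$. The numbers $100$, $200$, $1200$ and $2400$ are multiplied by a common constant.

4. *Inequality (11).* The derivative of $d(\hat\mu,\mu)$ in $\mu$ is $\mu-\hat\mu$ divided by the variance at $\mu$, hence at most $C\delta$ on $[\mu^\star-\eta,\mu^\star]$. Raising the level by $\eta$ adds at most $Cn\eta\delta=Cue^{-k/4}$ to the left side of (7). By (10), this is less than $1$ for large $D$.

5. *The alternative.* Take $\eta=\Delta/q$ with $q=CL$, and let $\nu_a'$ be the member of the family with mean $\mu^\star+\eta$. For large $C$, this mean lies in $J^+$, and the same derivative formula gives $d(\mu_a,\mu^\star+\eta)\le\mathcal K(1+1/L)$. The bound $w'(\Delta_b'\vee\eta)\le q\,w(\Delta_b\vee\Delta)$ is immediate, and the rest of Appendix B applies. ∎

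## References

Audibert, J.-Y. and Bubeck, S. (2009). Minimax policies for adversarial and stochastic bandits. *COLT*.

Burnetas, A. N. and Katehakis, M. N. (1996). Optimal adaptive policies for sequential allocation problems. *Adv. in Appl. Math.* **17**.

Cappé, O., Garivier, A., Maillard, O.-A., Munos, R. and Stoltz, G. (2013). Kullback–Leibler upper confidence bounds for optimal sequential allocation. *Ann. Statist.* **41**.

Garivier, A., Hadiji, H., Ménard, P. and Stoltz, G. (2022). KL-UCB-switch: optimal regret bounds for stochastic bandits from both a distribution-dependent and a distribution-free viewpoints. *J. Mach. Learn. Res.* **23**.

Garivier, A., Ménard, P. and Stoltz, G. (2019). Explore first, exploit next: the true shape of regret in bandit problems. *Math. Oper. Res.* **44**.

Honda, J. and Takemura, A. (2010). An asymptotically optimal bandit algorithm for bounded support models. *COLT*.

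Honda, J. and Takemura, A. (2015). Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. *J. Mach. Learn. Res.* **16**.

Lai, T. L. (1987). Adaptive treatment allocation and the multi-armed bandit problem. *Ann. Statist.* **15**.

Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. *Adv. in Appl. Math.* **6**.

Lattimore, T. (2015). Optimally confident UCB: improved regret for finite-armed bandits. arXiv:1507.07880.

Lattimore, T. (2016). Regret analysis of the anytime optimally confident UCB algorithm. arXiv:1603.08661.

Lattimore, T. (2018). Refining the confidence level for optimistic bandit strategies. *J. Mach. Learn. Res.* **19**.

Lorden, G. (1970). On excess over the boundary. *Ann. Math. Statist.* **41**.

Manole, T. and Ramdas, A. (2023). Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Trans. Inform. Theory* **69**.

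Ménard, P. and Garivier, A. (2017). A minimax and asymptotically optimal algorithm for stochastic bandits. *ALT*.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). Combining e-values using demi-supermartingales. arXiv:2603.10329.

Panda, S. and Agrawal, S. (2026). Regret tail characterization of optimal bandit algorithms with generic rewards. arXiv:2604.14876.

Qin, H., Jun, K.-S. and Zhang, C. (2023). Kullback–Leibler Maillard sampling for multi-armed bandits with bounded rewards. *NeurIPS*.

*Asymptotically optimal regret in stochastic bandits via log-optimal asymptotic e-values* (2026). arXiv:2612.15875.
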